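\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\proof}{\par\noindent{\it Proof.\ \ }}
\newcommand\qed{\nolinebreak\hfill$\Box$\par\vskip12pt}
\newcommand\calA{{\mathcal A}}
\newcommand\calD{{\mathcal D}}
\newcommand\calM{{\mathcal M}}
\newcommand\F{{\mathbb F}}
\newcommand\GL{{\sf GL}}
\newcommand\SL{{\sf SL}}
\newcommand\PSL{{\sf PSL}}
\newcommand\PGL{{\sf PGL}}
\newcommand\PSU{{\sf PSU}}
\newcommand\Sp{{\sf Sp}}
\newcommand\AGL{{\sf AGL}}
\newcommand\AG{{\sf AG}}
\newcommand\GaL{{\sf \Gamma L}}
\newcommand\Tr{{\sf Tr}}
\newcommand\End{{\sf End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
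\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{The classification of starlike locally $4$-distance transitive graphs and pairwise transitive nicely affine designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devillers, Giudici, Li and Praeger showed that the locally $4$-distance transitive graphs with a normal quotient ${\bf K}_{1,r}$, $r\geq3$, are the incidence graphs of pairwise transitive nicely affine designs, and asked for a classification of these designs. We give this classification. Every such design admits an elementary abelian group regular on points, and it either belongs to one of four infinite families or is one of eleven further examples.
\end{abstract}

\section{Introduction}

In \cite{DGLP}, Devillers, Giudici, Li and Praeger translated the study of locally $4$-distance transitive graphs with a star quotient into a classification problem for designs. In this paper we solve that problem. All graphs, designs and groups are finite. A graph of diameter at least $s$, with a group $G$ of automorphisms, is \emph{locally $(G,s)$-distance transitive} if, for all vertices $x$ and all $i\leq s$, the vertices at distance $i$ from $x$ lie in one $G_x$-orbit. A connected bipartite graph with ordered bipartition $(B|B')$ is \emph{$r$-starlike relative to $N$} if $B$ is one $N$-orbit and $B'$ is a union of $r$ $N$-orbits. Its \emph{adjacency design} has $B$ as points, $B'$ as blocks and adjacency as incidence.

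\begin{definition}{\rm
A design is \emph{$G$-pairwise transitive} if $G$ has at most one orbit on each of six kinds of ordered pairs of distinct objects: incident and non-incident point-block pairs, collinear and non-collinear point pairs, and intersecting and disjoint block pairs. It is \emph{$N$-nicely affine} if $N$ is point-transitive, distinct blocks in one $N$-orbit are disjoint, and blocks in different $N$-orbits share a constant number $\mu$ of points. The $N$-orbits on blocks are then called \emph{parallel classes}.
}\end{definition}

Let $1\neq N\lhd G$ and $r\geq 3$. By \cite[Theorem 1.4]{DGLP}, a connected bipartite graph is locally $(G,4)$-distance transitive and $r$-starlike relative to $N$ exactly when its adjacency design is $G$-pairwise transitive and $N$-nicely affine with $r$ parallel classes. Problem 1.12 of \cite{DGLP} asks for all such designs. To describe them we need the following form of \cite[Construction 1.6]{DGLP}, and a special case of it. We write $V^\#=V\setminus\{0\}$.

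\begin{construction}\label{con}{\rm
Let $V$ be a vector space over $\F_p$, $p$ prime, and let $\calM=\{M_1,\dots,M_r\}$ be a set of $r\geq3$ subspaces. The design $\calD(V,\calM)$ has the vectors as points and the cosets of the $M_i$ as blocks. A group $H\leq\GL(V)$ preserving $\calM$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item $H$ is $2$-transitive on $\calM$, and $V=M_1+M_2$;
\item the stabiliser $H_1$ of $M_1$ is transitive on $(V/M_1)^\#$;
\item $\Omega:=\bigcup_i M_i^\#$ is an $H$-orbit, and $V^\#\setminus\Omega$ is empty or an $H$-orbit.
\end{enumerate}
}\end{construction}

\begin{construction}\label{bil}{\rm
Let $X,Y,U$ be non-zero $\F_p$-spaces with $|X|=|Y|\geq3$. Let $\beta:X\times Y\to U$ be a bilinear map such that $z\circ\beta$ is non-degenerate for every non-zero linear functional $z$ on $U$. Set $M_y=\{(x,\beta(x,y))\mid x\in X\}$ and $\calD(\beta)=\calD(X\oplus U,\{M_y\mid y\in Y\})$.
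}\end{construction}

A non-zero $\F_p$-subspace $Z$ of a field $F$ is \emph{transitive} if its stabiliser in $\GaL_1(F)$ is transitive on $Z^\#$. Subfields are examples, and Lemma~\ref{subspaces} describes all others. We write $Z^\perp$ for the annihilator of $Z$ under the trace form. Our main result is the following.

\begin{theorem}\label{main}
Let $\Gamma$ be a connected bipartite graph, not complete bipartite, with adjacency design $\calD$. The following are equivalent.
\begin{enumerate}[(a)]
\item For some $N\lhd G$ and $r\geq3$, $\Gamma$ is locally $(G,4)$-distance transitive and $r$-starlike relative to $N$.
\item For some $N\lhd G$, $\calD$ is $G$-pairwise transitive and $N$-nicely affine with at least three parallel classes.
\item $\calD$ is isomorphic to one of the following:
\begin{enumerate}[(i)]
\item the design of points and hyperplanes of $\AG(d,q)$, $d\geq2$;
\item a regulus net, that is, $\calD(V,\calM)$ with $V=\F_q^2\otimes\F_q^a$, $a\geq2$, and $\calM=\{u\otimes\F_q^a\mid u\neq0\}$;
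\item $\calD(\beta)$ with $\beta:F\times F\to F/Z^\perp$, $\beta(x,y)=xy+Z^\perp$, where $Z$ is a transitive subspace of a field $F\neq\F_2$;
\item $\calD(\beta)$ with $\beta:F\times F\to F$, $\beta(x,y)=xy-cx^\sigma y^\tau$, where $F$ is a proper extension of $\F_q$, each of $\sigma,\tau,\sigma\tau^{-1}$ generates ${\sf Gal}(F/\F_q)$, and the norm of $c$ over $\F_q$ is neither $0$ nor $1$;
\item one of the eleven designs in Table $\ref{spor}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccc|l|c|}
\hline
Line&$\ell$&$\mu$&$r$&Origin&Example\\ \hline
1&5&1&3&cyclotomy in $\F_{25}$&\ref{cyc}\\
2&9&1&5&cyclotomy in $\F_{81}$&\ref{cyc}\\
3&32&1&11&cyclotomy in $\F_{1024}$&\ref{cyc}\\
4&64&1&13&cyclotomy in $\F_{4096}$&\ref{cyc}\\
5&7&1&4&$A_4<\PGL_2(7)$&\ref{small}\\
6&8&1&7&$\AG(2,8)$ without two parallel classes&\ref{small}\\
7&9&1&5&$2.A_5<\GL_4(3)$&\ref{klein}\\
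8&25&1&6&$2.A_6<\GL_4(5)$&\ref{klein}\\
9&16&1&9&spread of $Q^+(7,2)$&\ref{hex}\\
10&4&4&6&hexacode&\ref{hex}\\
11&8&8&64&quotient of a twisted field of order $64$&\ref{bilex}(c)\\ \hline
\end{tabular}
\caption{The exceptional designs, with $r$ parallel classes of $\ell$ blocks and $\ell^2\mu$ points}\label{spor}
\end{table}

If $H$ is admissible, then $\calD(V,\calM)$ is $VH$-pairwise transitive and $V$-nicely affine \cite[Theorem 1.7]{DGLP}. Conversely, if $N$ is \emph{regular} on points, then the design and the group arise in this way \cite[Theorem 1.8]{DGLP}. The first step towards Theorem~\ref{main} is to remove the regularity assumption.

\begin{theorem}\label{regular}
Let $\calD,G,N$ be as in Theorem $\ref{main}(b)$. Then $N$ contains an elementary abelian subgroup $V$ which is normal in $G$ and regular on points. Hence $\calD\cong\calD(V,\calM)$ and $G=VH$ with $H$ admissible.
\end{theorem}

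Section 2 fixes notation and states the results we quote, several of which depend on the classification of finite simple groups. Section 3 verifies the examples, and Section 4 proves Theorem~\ref{regular}. Sections 5 and 6 treat the groups that are primitive and imprimitive of rank $3$ on points.

\subsection*{Commentary and future directions}

The closest earlier result is due to Devillers and Praeger \cite{DP}, who solved the problem for $2$-designs, obtaining family (i). We use their theorem. Two other classifications overlap with ours, and we do not claim that the individual designs are new. When $\mu=1$ and $G$ is affine and primitive of rank $3$ on points, the design is a partial linear space of the kind classified by Bamberg, Devillers, Fawcett and Praeger \cite{BDFP}, whose result leaves aside certain groups, including the one-dimensional ones. When $G$ is imprimitive on points, $\Gamma$ is an antipodal cover of ${\bf K}_{r,r}$. The distance transitive covers, where an automorphism interchanges the biparts, were classified by Ivanov, Liebler, Penttila and Praeger \cite{ILPP}. Families (iii) and (iv) and Line 11 should be compared with their list.

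For $\mu=1$, the reduction to semifields in Section 6 goes back to Ganley and Jha \cite{GJ}. Characterisations of Albert's generalised twisted fields \cite{Albert} by autotopisms, using primitive prime divisors, are due to Dempwolff \cite{Demp} and to Cordero and Figueroa \cite{CF}. We follow that idea, and give a full proof of the version we need, with no order excluded.

Theorem~\ref{main} completes Problem 1.12 of \cite{DGLP} for designs without repeated blocks: the case $r=1$ is \cite[Lemma 2.2]{DGLP}, and for $r=2$ only square grids occur. We do not list all groups $G$ for each design, nor the isomorphisms between members of the families. The classification of all pairwise transitive designs \cite[Problem 1.11]{DGLP} is not attempted here. A natural next case is the following.

\begin{problem}{\rm Classify the pairwise transitive affine designs in which the group fixing every parallel class is intransitive on points.}\end{problem}

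\section{Definitions and preliminary results}

\subsection{Design theoretic concepts}

Let $\calD,G,N$ be as in Theorem~\ref{main}(b), with parallel classes $C_1,\dots,C_r$. The classes have a common size $\ell\geq2$, each block has $k=\ell\mu$ points, and there are $v=\ell^2\mu$ points. Two collinear points lie on a constant number $\lambda$ of blocks. We have $\lambda<r$, since otherwise connectedness would make $\Gamma$ complete bipartite. Hence $G$ is faithful on blocks as well as on points.

Transitivity on intersecting and on disjoint block pairs shows that $G$ is $2$-transitive on the set of classes, and that the stabiliser of $C_i$ is $2$-transitive on $C_i$. As $N$ is point-transitive, it is transitive on $C_i\times C_j$ for $i\neq j$.

Fix a point on a block, and count the incident pairs made of a second point on the block and a second block on the point. This gives $(r-1)(\mu-1)=(\lambda-1)(k-1)$, or equivalently
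\begin{equation}\label{count}
(\lambda\ell-r)(\mu-1)=(\ell-1)(\mu-\lambda).
\end{equation}
In particular, $\lambda=1$ if and only if $\mu=1$.

\subsection{Group theoretic results}

The group induced by $L$ on $X$ is denoted by $L^X$. We use the list of almost simple $2$-transitive groups in \cite[Table 7.4]{Cam}. By a \emph{$2$-transitive degree} of a non-abelian simple group $T$ we mean the degree of a $2$-transitive group with socle $T$. The list shows that at most two inequivalent actions of $T$ occur for each such degree. We also use Zsigmondy's theorem: if $m\geq3$ and $p^m\neq64$, there is a \emph{primitive prime divisor} of $p^m-1$, that is, a prime modulo which $p$ has order $m$.

\begin{theorem}[{\cite[Theorem A]{AG}}]\label{H1}
If $W$ is a faithful irreducible $\F_pK$-module for a finite group $K$, then $|H^1(K,W)|<|W|$.
\end{theorem}

\begin{theorem}[Hering, see {\cite[Appendix 1]{Lie}}]\label{hering}
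Let $\Lambda\leq\GL_m(p)$ be transitive on non-zero vectors. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\Lambda\leq\GaL_1(p^m)$.
\item $p^m=q^a$, and $\Lambda$ has a normal subgroup $\SL_a(q)$ $(a\geq2)$, $\Sp_a(q)'$ $(a\geq4)$ or $G_2(q)'$ $(a=6$, $q$ even$)$, acting naturally.
\item $(\Lambda,p^m)=(A_7,2^4)$ or $(\SL_2(13),3^6)$; or $p^m=3^4$, and either $\SL_2(5)\lhd\Lambda$ or $2^{1+4}_-\lhd\Lambda\leq 2^{1+4}_-.S_5$.
\item $m=2$, $p\in\{5,7,11,19,23,29,59\}$, and $\SL_2(3)$ or $\SL_2(5)$ is normal in $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{factors}
Let $\Lambda$ be as in Theorem $\ref{hering}$. A chief factor of $\Lambda$ which is a $p$-group has order $p$. If a non-abelian composition factor $T$ of $\Lambda$ has a $2$-transitive degree $r$ divisible by $p$, then $r\in\{p,6\}$; or $p=2$ and $r=2^{b-1}(2^b\pm1)$ with $b\geq2$; or $r=8$ and $T=\SL_3(2)$ or $\SL_4(2)$.
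\end{lemma}
\proof
Either $\Lambda$ is metacyclic, or $p^2\nmid|\Lambda|$, or $\Lambda$ has a quasisimple normal subgroup with centre of order prime to $p$ and metacyclic quotient. This gives the first assertion. The natural degree of $\PSL_a(q)$ is prime to $q$. The other degrees divisible by $p$ are $p$ for $\PSL_2(p)$ with $p=5,7,11$; $6$ for $A_5$ and $A_6$; and, when $p=2$, $8$ for $\SL_3(2)$ and $\SL_4(2)$, $28$ for $\SL_2(8)$ and $G_2(2)'$, and $2^{b-1}(2^b\pm1)$ for $\Sp_{2b}(2)'$.
\qed

\begin{theorem}[Liebeck \cite{Lie}; see also {\cite[Section 3]{BDFP}}]\label{liebeck}
Let $H\leq\GL(V)$ be irreducible over $\F_p$ with two orbits on $V^\#$, and let $v=|V|$. Then one of the following holds, where $q$ is a power of $p$.
\begin{enumerate}[(i)]
\item $v\in\{p^2,3^4,3^5,2^{11}\}$.
\item $H\leq\GaL_1(v)$.
\item $H$ preserves a decomposition $V=V_1\oplus V_2$, and $V_1^\#\cup V_2^\#$ is an orbit.
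\item $H$ is semilinear and preserves a decomposition $V=\F_q^2\otimes\F_q^a$, $a\geq2$. The orbits are the tensors of ranks $1$ and $2$, and have lengths $(q+1)(q^a-1)$ and $(q^a-q)(q^a-1)$.
\item $H$ is as in Table $\ref{rank3}$. Where a simple group $T$ is shown, it is the only non-abelian composition factor of $H$, and $H$ has an irreducible quasisimple normal subgroup $S$ with $S/Z(S)=T$.
\end{enumerate}
\end{theorem}

Here (iv) collects Liebeck's classes (A3)--(A5), the normalisers of ${\sf SU}_2(q)$ and $\Omega_4^+(q)$, and the groups normalising $Q_8<\SL_2(3)$ in $\GaL_2(27)$. Every line of Table~\ref{rank3} occurs. A dash marks information that we do not need.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|l|l|}
\hline
Line&$v$&Orbit lengths&$T$, or an overgroup of $H$\\ \hline
1&$q^{2a}$, $a\geq3$&$(q^a-1)(q^{a-1}+1)$, $q^{a-1}(q-1)(q^a-1)$&${\sf P}\Omega^+_{2a}(q)$, $\PSU_a(q)$ ($a$ even),\\
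&&&$\Omega_7(q)$ ($a=4$)\\
2&$q^{2a}$, $a\geq2$&$(q^a+1)(q^{a-1}-1)$, $q^{a-1}(q-1)(q^a+1)$&--\\
3&$q^{10}$&$(q^5-1)(q^2+1)$, $q^2(q^5-1)(q^3-1)$&$\PSL_5(q)$\\
4&$q^{16}$&$(q^8-1)(q^3+1)$, $q^3(q^8-1)(q^5-1)$&${\sf P}\Omega^+_{10}(q)$\\
5&$2^6$&$27,36$ or $18,45$&--\\
6&$3^6$&$224,504$&--\\
7&$2^8$&$45,210$ or $102,153$&--\\
8&$2^8$&$120,135$&$A_9$\\
9&$5^4$&$144,480$&$A_6$\\
10&$7^4$&$720,1680$&$A_7$\\
11&$7^4$&$960,1440$ or $240,2160$&$A_5$ or $\PSU_4(2)$ respectively\\
12&$2^{12},5^6,3^{12}$&--&$J_2$, $G_2(4)$, ${\sf Suz}$\\
13&$5^4$&$240,384$&$(4\circ2^{1+4}).\Sp_4(2)$\\
14&$7^4$&$480,1920$&$(6\circ2^{1+4}_-).S_5$\\
15&$3^8$&$1440,5120$&$2^{1+6}_-.{\sf O}^-_6(2)$\\ \hline
\end{tabular}
\caption{The remaining irreducible groups with two orbits on non-zero vectors}\label{rank3}
\end{table}

We need three facts about planes. Projective planes of order $8$ are Desarguesian \cite{HSW}. The two non-Desarguesian semifield planes of order $16$ have autotopism groups of orders $18$ and $108$ \cite{Knuth}. A three-dimensional division algebra over $\F_q$ is isotopic to a field or to a multiplication as in Theorem~\ref{main}(c)(iv) with $F=\F_{q^3}$ \cite{Men}.

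\section{Examples}\label{sec:ex}

We exhibit an admissible group for each design in Theorem~\ref{main}(c). For (i) and (ii) we may take $\GL_d(q)$ and $\GL_2(q)\otimes\GL_a(q)$.

\begin{example}\label{cyc}{\rm
Let $(\ell,r)$ be $(5,3)$, $(9,5)$, $(32,11)$ or $(64,13)$. Let $V=\F_{\ell^2}$, let $\zeta\in V$ have multiplicative order $r$, and put $M_i=\zeta^i\F_\ell$. In each case $p$ is a primitive root modulo both of the primes $r$ and $(\ell+1)/r$. Hence the multiplications by $\langle\zeta\rangle\F_\ell^*$ and the map $x\mapsto x^p$ generate an admissible group.
}\end{example}

\begin{example}\label{small}{\rm
In $\F_7^2$ take the $1$-subspaces of slopes $0,1,2,4$. Their stabiliser in $\PGL_2(7)$ is $A_4$, which has two orbits of length $4$ on the projective line, so its preimage in $\GL_2(7)$ is admissible. In $\F_8^2$ take the $1$-subspaces other than the axes. The stabiliser in $\GaL_2(8)$ of the pair of axes induces $\AGL_1(7)$ on them, and is admissible.
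}\end{example}

Let $V=\F_p^4$ with $p$ odd. The Klein correspondence identifies $2$-subspaces of $V$ with singular points of the hyperbolic space $\wedge^2V$, complementary pairs with non-orthogonal pairs, and reguli with conics. The group $\PGL(V)$ has index $2$ in the projective similarity group, and contains no reflection. So Witt's theorem gives the following.

\medskip\noindent
(K)\quad Two families of singular vectors which span proper non-degenerate subspaces and have proportional Gram matrices represent $\GL(V)$-equivalent families of $2$-subspaces.

\begin{example}\label{klein}{\rm
Let $(p,r)=(3,5)$ or $(5,6)$. The $r\times r$ matrix $J-I$, where $J$ is the all-one matrix, has rank $5$ over $\F_p$. It is therefore the Gram matrix of $r$ singular vectors spanning a non-degenerate hyperplane of $\wedge^2V$. Let $\calM$ be the corresponding set of $2$-subspaces.

The group $A_r$ permutes these vectors, acting trivially on the perpendicular $1$-space. Let $S$ be its preimage in $\SL(V)$. A double transposition has a $2$-dimensional $(-1)$-eigenspace on $\wedge^2V$, whereas a non-central involution of $\SL(V)$ has a $4$-dimensional one. Hence $S$ is the non-split group $2.A_r$. The stabiliser of $M_1$ in $S$ is $2.A_{r-1}\cong\SL_2(p)$, with centre $\{\pm1\}$. It is therefore faithful on $M_1$ and $V/M_1$, and transitive on their non-zero vectors.

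For $p=3$, the stabiliser in $S$ of a non-zero vector has order prime to $10$, so $S$ has two orbits of length $40$ and is admissible. For $p=5$, $S$ is the group of Line 9 of Table~\ref{rank3}, so its normaliser has two orbits on $V^\#$. The two classes of elements of order $3$ in $S$ have Brauer character values $-2$ and $1$ \cite{ABC}. Thus the normaliser is generated by scalars and lifts of elements of $S_6$. It preserves $\calM$ and is admissible.
}\end{example}

\begin{example}\label{hex}{\rm
The quadric $Q^+(7,2)$ has a spread of nine totally singular $4$-subspaces with stabiliser $A_9$ \cite{Dye}. This is the group of Line 8 of Table~\ref{rank3}. The stabiliser $A_8$ induces $\GL_4(2)$ on $M_1$ and $V/M_1$, so $A_9$ is admissible.

Next let $V\leq\F_4^6$ be the hexacode, and let $M_i$ be the kernel of the $i$th coordinate. The group $3.A_6$ contains the scalars, is $2$-transitive on coordinates, and is transitive on the $45$ words of weight $4$ and the $18$ words of weight $6$. So it is admissible.
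}\end{example}

An \emph{autotopism} of $\beta$ is an element $g$ of $\GL(X)\times\GL(Y)\times\GL(U)$ such that $\beta(x^g,y^g)=\beta(x,y)^g$. A group $L$ of autotopisms is \emph{full} if it is transitive on each of $X^\#$, $Y^\#$ and $U^\#$. In Construction~\ref{bil} the maps $\beta(x,\cdot)$ and $\beta(\cdot,y)$ are onto for $x,y\neq0$. So the maps $(x,u)\mapsto(x,u+\beta(x,y))$ permute the subspaces $M_y$ regularly, and are transitive on $\{x\}\times U$ for $x\neq0$. Together with a full group they generate an admissible group.

\begin{example}\label{bilex}{\rm
(a) In family (iii), identify $Z$ with the dual of $U$, so that autotopisms are the triples preserving $\Tr(xyz)$. The maps $(x,y,z)\mapsto(ax^\theta,a^{-1}b^{-1}y^\theta,bz^\theta)$, where $a\in F^*$ and $z\mapsto bz^\theta$ stabilises $Z$, form a full group.

(b) In family (iv), each of $x\mapsto x^{\sigma-1}$, $x^{\tau-1}$, $x^{\sigma-\tau}$ maps $F^*$ onto the elements of norm $1$. Hence $\beta$ has no zero divisors, and the scalar triples $(a,b,ab)$ with $a^{\sigma-1}b^{\tau-1}=1$ form a full group.

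(c) Let $X=Y=\F_{64}$ and $U=\F_8$, let $\gamma\in\F_{64}$ have order $9$, and put
\[\beta(x,y)=\Tr_{\F_{64}/\F_8}(xy^4+\gamma x^4y).\]
For $z\in\F_8^*$, a vector $y$ in the radical of the corresponding form satisfies $z^4y^{16}=z\gamma y$. Since $\gamma$ is not a cube, $y=0$. A full group is generated by the scalar triples $(a,a,a^5)$ with $a\in\F_8^*$, the triple $(\gamma^3,\gamma^{-3},1)$, and $(x,y,u)\mapsto(\gamma^5x^4,\gamma y^4,u^4)$.
}\end{example}

\begin{lemma}\label{subspaces}
The transitive subspaces of $F$ are the spaces $Z=\sum_i\F_q\,h^i(z)$, where $\F_q\subseteq F$, $z\in F^*$, $h\in\GaL_1(F)$, and one of the following holds.
\begin{enumerate}[(i)]
\item $h$ is $\F_q$-linear and $\phi(h)z=0$, for an irreducible $\phi$ over $\F_q$ of some degree $b$ having a root that generates $\F_{q^b}^*/\F_q^*$.
\item $q=8$, $(h^6+h^3+1)z=0$, and $h(z)\in\F_8z+\F_8h^3(z)$.
\end{enumerate}
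\end{lemma}
\proof
In both cases $h$ permutes the $1$-dimensional $\F_q$-subspaces of $Z$ in one cycle. (In (ii) there are nine of them, and $h^3$ has order $3$ and fixes none.) So $Z$ is transitive.

Conversely, let $Z$ be transitive, let $\F_q=\{a\mid aZ\subseteq Z\}$ and let $b=\dim_{\F_q}Z$. If $b=1$, take $h=1$. Otherwise, the stabiliser of $Z$ is $\F_q^*\langle h\rangle$ for some $h$, which is a single cycle on the $(q^b-1)/(q-1)$ subspaces. Suppose that $h$ induces an automorphism of order $j$ on $\F_q$, and write $q=q_0^j$. If $j=1$ we have (i). If $j>1$, the minimal polynomial of $h^j$ on $Z$ has degree at most $b$ and coefficients in $\F_{q_0}$. So $(q^b-1)/(q-1)$ is a multiple of $j$ not exceeding $j(q_0^b-1)/(q_0-1)$. This forces $(q_0,j,b)=(2,3,2)$, and then (ii) holds since $h^3$ has no eigenvector in $Z$.
\qed

\section{Proof of Theorem \ref{regular}}

Let $T_i$ be the socle of the $2$-transitive group induced on $C_i$ by its stabiliser in $G$. Then $T_i\leq N^{C_i}$, and $N$ embeds in $\prod_iN^{C_i}$.

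\begin{lemma}
The groups $T_i$ are elementary abelian.
\end{lemma}
\proof
Otherwise they are non-abelian simple and not regular, by Burnside's theorem. As $N^{C_i}/T_i$ is soluble, the last term $S$ of the derived series of $N$ is a subdirect product of the $T_i$. So $S$ is a direct product of diagonal subgroups, whose supports form a $G$-invariant partition of the set of classes. By $2$-transitivity, either $S=\prod_iT_i$ or $S$ is simple.

In the first case, every choice of one block from each class is the set of blocks on some point. Since $r\geq3$, some pairs of points then share exactly one block and others exactly two, a contradiction. In the second case, since $r\geq3$, the actions of $S$ on some two classes $C_i,C_j$ are equivalent. So $S$ has an orbit of length $\ell$ on $C_i\times C_j$. As $N$ is transitive on this set, all $S$-orbits on it have length $\ell$. This makes $T_j$ regular, again a contradiction.
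\qed

\noindent{\it Proof of Theorem $\ref{regular}$.}
Let $V=N\cap\prod_iT_i$, an elementary abelian normal subgroup of $G$. Since $T_i$ is self-centralising in $N^{C_i}$, every minimal normal subgroup of $N$ projects into each $T_i$, and so lies in $V$. Thus $V\neq1$, and hence $V^{C_i}=T_i$ for all $i$. If $V$ is point-transitive then it is regular, $\calD$ is $V$-nicely affine, and \cite[Theorem 1.8]{DGLP} completes the proof.

Suppose that $V$ is intransitive. The pairs of distinct points in a common $V$-orbit form a $G$-invariant set. By connectedness it contains no collinear pair, so it is the set of all non-collinear pairs. An element of $V$ fixing a block therefore fixes its points. It then fixes a block in every class, and so is trivial. Hence $V$ is regular on each $C_i$, and $|V|=\ell$. A point is collinear with at least $v-\ell=\ell(k-1)$ others, and these lie on $r$ blocks, so $r\geq\ell$.

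The kernel of $N$ on $C_1$ meets $V$ trivially, so it contains no minimal normal subgroup of $N$ and is trivial. Thus $N/V$ acts faithfully on $V$. By $2$-transitivity on $C_1$, $G$ is transitive on the non-identity elements of $V$. By Clifford's theorem, $V$ is therefore a direct sum of isomorphic irreducible $N/V$-modules, and these are faithful. Theorem~\ref{H1} gives $|H^1(N/V,V)|<\ell$.

On the other hand, the stabiliser in $N$ of a block of $C_i$ is a complement to $V$, and is transitive on $C_j$ for each $j\neq i$. So $N$ has at least $r$ conjugacy classes of complements to $V$, and $|H^1(N/V,V)|\geq r\geq\ell$. This is a contradiction.
\qed

If $H$ is transitive on $V^\#$, then $\calD$ is a $2$-design. By \cite[Corollary 1.2]{DP}, a $2$-design with $2<k<v$ as in Theorem~\ref{main}(b) is the design of points and hyperplanes of an affine space. If $k=2$ we have $\AG(2,2)$. So from now on we assume the following.

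\begin{hypothesis}\label{hyp}{\rm
$\calD=\calD(V,\calM)$, and $H$ is an admissible group with two orbits on $V^\#$. We write $\ell=p^n$.
}\end{hypothesis}

A linear group has equally many orbits on a space and on its dual. So $H$ has two orbits on the non-zero vectors of the dual space $V^*$. One of them is $\Omega^*=\bigcup_i(M_i^\perp)^\#$, of length $r(\ell-1)$, where $M_i^\perp$ is the annihilator of $M_i$. The next proof uses the standard character sums for two-weight codes.

\begin{lemma}\label{param}
The integer $\lambda$ divides $r$ and $k$. The group $H$ is reducible if and only if $r=\lambda\ell$. In that case $r=k$, and $V\setminus\Omega$ is a subspace complementary to each $M_i$.
\end{lemma}
\proof
Regard $V^*$ as the character group of $V$. Each vector of $\Omega$ lies in $\lambda$ of the $M_i$. So the sum over $\Omega$ of a non-trivial character $\chi$ is $(k-r)/\lambda$ if $\chi\in\Omega^*$, and $-r/\lambda$ otherwise. Both values occur and are algebraic integers, which proves the first assertion.

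If $r=\lambda\ell$, then $|V\setminus\Omega|=\ell$, and a non-trivial $\chi\notin\Omega^*$ has sum $\ell$ over $V\setminus\Omega$. So this set lies in $\ker\chi$ and spans a proper invariant subspace. Conversely, let $U$ be a proper non-zero invariant subspace. Since $\Omega$ spans $V$, we have $U=V\setminus\Omega$. Thus $U\cap M_1=0$, and $U+M_1=V$ because $H_1$ is irreducible on $V/M_1$. Now $r(k-1)/\lambda=|\Omega|=v-\ell$ gives $r=\lambda\ell$, and \eqref{count} gives $\lambda=\mu$.
\qed

\section{Primitive point action}

Throughout this section Hypothesis~\ref{hyp} holds and $H$ is irreducible. We prove the following through a series of lemmas.

\begin{proposition}\label{prim}
The design $\calD$ is a regulus net or is as in one of Lines $1$--$10$ of Table~$\ref{spor}$.
\end{proposition}

\begin{lemma}
If $\mu>1$, then $\calD$ is as in Line $10$ of Table $\ref{spor}$.
\end{lemma}
\proof
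By Lemma~\ref{param} and \eqref{count}, $\lambda$ divides $\mu$ and $\lambda\neq\mu$. So $1<\lambda<\mu$ are powers of $p$. Also, by \eqref{count}, $\mu-1$ divides $(\ell-1)(\lambda-1)$. If $\ell$ were not a power of $\mu$, each of these two factors would have greatest common divisor at most $\sqrt\mu-1$ with $\mu-1$, which is impossible. So $\ell=\mu^t$, $v=\mu^{2t+1}$ and
\[r=\lambda+(\lambda-1)(\mu+\dots+\mu^t).\]
Thus $r$ has $p$-part $\lambda$ and is not a prime power, so $H^\calM$ is almost simple. Moreover $r<\lambda\ell$ by \eqref{count}. Hence $|\Omega^*|$ has $p$-part $\lambda$, $|\Omega^*|<v/p$, and $v\geq(p\lambda)^3$.

Apply Theorem~\ref{liebeck} to $V^*$. Case (i) is excluded since $v=\mu^{2t+1}$ with $\mu$ not prime, and case (ii) since $H$ is insoluble. In case (iii), divisibility by $p$ gives $\Omega^*=V_1^\#\cup V_2^\#$. Then each $M_i^\perp$ lies in $V_1$ or $V_2$, against $2$-transitivity on $\calM$. In case (iv) and Lines 1--4 of Table~\ref{rank3}, the orbit length divisible by $p$ exceeds $v/p$, unless it is $2^{a-1}(2^a-1)$ with $v=2^{2a}$. But then $\lambda=2^{a-1}$ and $v<(2\lambda)^3$. In the other lines the form of $v$ leaves only Lines 5, 6 and 12. Line 6 fails since $504>3^5$, and the groups in Line 12 have no $2$-transitive degree.

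So $v=64$, $\ell=\mu=4$, $\lambda=2$ and $r=6$. Embed $V$ in $\bigoplus_iV/M_i$. A non-zero vector has at most two zero coordinates. So $V=\{(x,xA)\}$, where $A$ is a $3\times3$ matrix over $\End(\F_2^2)$ all of whose square submatrices are invertible. Choose bases of the $V/M_i$ so that the first row and column of $A$ consist of identities. For every other entry $a$, both $a$ and $a-1$ are invertible, so $a$ is one of the two elements $\omega,\omega^2$ of order $3$. Two such entries in the same row or column are distinct. Thus $V$ is the hexacode.
\qed

For the rest of the section $\mu=\lambda=1$. Then $v=\ell^2$, the $M_i$ are pairwise complementary, $|\Omega|=r(\ell-1)$, and $H_1$ is transitive on $M_1^\#$. By Lemma~\ref{param}, $3\leq r\leq\ell-1$. Any three pairwise complementary subspaces are equivalent under $\GL(V)$ to any other three, so for $p=2$ and $r=3$ we have a regulus net.

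\begin{lemma}
If $\ell=p$, then $\calD$ is as in Line $1$ or $5$ of Table $\ref{spor}$.
\end{lemma}
\proof
The image $\bar H$ of $H$ in $\PGL_2(p)$ has two orbits on the projective line, of lengths $r$ and $p+1-r$, both less than $p$. So $p\nmid|\bar H|$, and point stabilisers are cyclic. Hence $\bar H$ is sharply $2$-transitive on $\calM$. By Dickson's list of subgroups, $(\bar H,r)=(S_3,3)$ or $(A_4,4)$. The second orbit has length in $\{2,3,6\}$ or $\{4,6,12\}$ respectively, so $p=5$ or $7$. Up to projectivity there is one triple of points, and one quadruple admitting $A_4$.
\qed

\begin{lemma}
If $\ell=9$, then $\calD$ is a regulus net or is as in Line $2$ or $7$ of Table $\ref{spor}$.
\end{lemma}
\proof
Each of $r$, $r-1$ and $10-r$ divides $|H|$, and $7\nmid|\GL_4(3)|$. Elements of order $5$ are irreducible, so $r\neq6$. Thus $r=4$ or $5$. Represent $M_i$ by a singular vector $u_i\in\wedge^2V$. The signs $(u_i,u_j)(u_j,u_h)(u_h,u_i)$, for distinct $i,j,h$, do not depend on the representatives. They determine the Gram matrix up to changing the signs of the $u_i$. Each element of $H$ preserves all these signs or reverses them all.

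If $r=4$, then $A_4\leq H^\calM$ preserves the signs, so they are constant. If $r=5$, they are invariant under a $5$-cycle. So, up to sign, we may take the Gram matrix to be $J-I$ or the circulant with first row $(0,1,-1,-1,1)$. The matrix $J-I$ of order $5$ is non-singular, and gives Line 7 by (K). In the other two cases the null space is spanned by the all-one vector, so $\sum u_i$ spans the radical of $\langle u_1,\dots,u_r\rangle$. As $H$ fixes no singular point, $\sum u_i=0$. For $r=4$ the points form a conic, and we have a regulus net. For $r=5$ there is at most one configuration, by (K). It is that of Line 2, since a Desarguesian spread spans a $4$-dimensional subspace of $\wedge^2V$.
\qed

We may now assume that $n\geq2$ and $\ell\neq9$, which disposes of Theorem~\ref{liebeck}(i).

\begin{lemma}
In case (ii) of Theorem $\ref{liebeck}$, $\calD$ is a regulus net or is as in Line $3$ or $4$ of Table~$\ref{spor}$.
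\end{lemma}
\proof
Identify $V$ with $F=\F_{\ell^2}$ so that $1\in M_1$, and let $C=H\cap F^*$. Then $H/C$ is cyclic of order dividing $2n$. So $C^\calM$ is a non-trivial cyclic normal subgroup of $H^\calM$. Hence $r$ is prime, $C^\calM$ is regular, and $r-1$ divides $2n$.

The group $C_1=C\cap H_1$ is semiregular on $M_1^\#$, so $C_1\leq\F_\ell^*$. Its index in $\F_\ell^*$ divides $2n$, as $H_1$ is transitive on $M_1^\#$. If $C_1$ lay in a proper subfield $\F_{p^j}$ of $\F_\ell$, then $(p^n-1)/(p^j-1)\geq p^{n/2}+1$ would divide $2n$, and would divide $n$ for $p=2$. This happens only for $\ell=9$. Hence $C_1$ spans $\F_\ell$, so $M_1=\F_\ell$ and $\Omega=C\F_\ell^*$.

Now $H/C$ acts by automorphisms on the cyclic group $F^*/\Omega$ of order $s=(\ell+1)/r$, and is transitive on its non-identity elements. So $s$ is prime and $s-1$ divides $2n$. For odd $p$ we get $s=2$ and $p^n+1\leq4n+2$, which is impossible here. For $p=2$ we get $2^n+1=rs\leq(2n+1)^2$, so $n\leq8$ and $rs\in\{9,33,65\}$. The cases $r=3$ and $(\ell,r)=(64,5)$ give regulus nets, the latter because $F=\F_{16}\otimes_{\F_4}\F_{64}$. There remain $(32,11)$ and $(64,13)$.
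\qed

\begin{lemma}
In case (iii) of Theorem $\ref{liebeck}$, $\calD$ is a regulus net or is as in Line $6$ of Table~$\ref{spor}$.
\end{lemma}
\proof
Here $r=\ell-1$, and each $M_i$ is the graph of an isomorphism $V_1\to V_2$. Let $H^+$ be the subgroup of index $2$ fixing $V_1$, and let $H_1^+=H^+\cap H_1$. The group $H_1^+$ is faithful on $V_1$. If $p=2$ it is transitive on $V_1^\#$, because $|M_1^\#|$ is odd.

Suppose that $H^\calM$ is almost simple. The kernel of $H^+$ on $V_1$ is subnormal in $H$ and semiregular on $\calM$, so it is trivial. Thus the orbit length $(\ell-1)^2$ divides $2|\GL_n(p)|$. For $n=2$ this says that $p+1$ divides $2p$, which is false. For $n\geq3$, Zsigmondy's theorem leaves only $\ell=64$. Then $r=63$ forces $H^+=\GL_6(2)$. But its subgroups of index $63$ are reducible, whereas $H_1^+$ is transitive on $V_1^\#$.

So $\ell-1$ is a prime power. As $n\geq2$ and $\ell\neq9$, it is a Mersenne prime $2^n-1$, and $H^\calM=\AGL_1(r)$. Hence $H_1^+$ has a cyclic quotient of order $2^{n-1}-1$. Since $n$ is prime, Theorem~\ref{hering} gives $H_1^+\leq\GaL_1(2^n)$, so $2^{n-1}-1$ divides $n$. Thus $(\ell,r)=(4,3)$ or $(8,7)$. In the latter case $\calM\cup\{V_1,V_2\}$ is a spread of order $8$, and so is Desarguesian.
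\qed

\begin{lemma}
In case (iv) of Theorem $\ref{liebeck}$, $\calD$ is a regulus net.
\end{lemma}
\proof
An additive group of tensors of rank at most $1$ lies in some $u\otimes\F_q^a$ or $\F_q^2\otimes w$, and spaces of these two kinds meet. So if $\Omega$ consists of the tensors of rank $1$, we have a regulus net.

Otherwise $r=q^a-q$, which is not a prime power. A subgroup of index at most $2$ in $H$ fixes both tensor factors, and is transitive on the $1$-subspaces of each. So the socle of $H^\calM$ is a composition factor of a transitive linear group in characteristic $p$, and Lemma~\ref{factors} applies. If $q(q^{a-1}-1)=2^{b-1}(2^b\pm1)$ with $q$ even, then $q=2^{b-1}$ and $r=6$. So $r=6$ in all cases, and $(q,a)=(2,3)$ since $\ell\neq9$. But then $r-1=5$ does not divide $|H|$.
\qed

\begin{lemma}
In case (v) of Theorem $\ref{liebeck}$, $\calD$ is a regulus net or is as in Line $8$ or $9$ of Table~$\ref{spor}$.
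\end{lemma}
\proof
Line numbers in this proof refer to Table~\ref{rank3}. Both orbit lengths are divisible by $\ell-1$. This excludes Lines 2, 5, 6 and the lengths $102,153$. For the lengths $45,210$ we have $r=3$, since $13\nmid|\GL_8(2)|$. In Line 14, $r\in\{10,40\}$ is neither a prime power nor a $2$-transitive degree of $A_5$. In Line 15, $r-1\in\{17,63\}$ does not divide $|H|$.

Consider Line 13, and let $R=4\circ2^{1+4}$. We may assume that $H$ contains the scalars $Z(R)$. Since $5$ divides $|H|$, $H$ is irreducible on $R/Z(R)$. Since $384\nmid4\cdot720$, it follows that $R\leq H$. As $R$ is irreducible on $V$, the group $R/Z(R)$ is regular on $\calM$. So $H_1/Z(R)\leq\Sp_4(2)\cong S_6$ is transitive on the $15$ non-identity elements of $R/Z(R)$. As $H_1$ fixes a $2$-subspace, it does not involve $A_6$, and therefore $H_1/Z(R)$ is $A_5$ or $S_5$. A Sylow $3$-subgroup $\langle g\rangle$ of $H_1$ then has order $3$ and fixes none of these $15$ elements. Coset representatives of $Z(R)$ in $R$ form a basis of $\End(V)$, so the centraliser of $g$ in $\End(V)$ has dimension $1+5=6$. However $H_1$ is transitive on $M_1^\#$ and $(V/M_1)^\#$, so $g$ is irreducible on both $M_1$ and $V/M_1$. Its centraliser thus has dimension $8$, a contradiction.

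In the remaining lines $S$ is irreducible, so it acts non-trivially on $\calM$, and $r<\ell$ is a $2$-transitive degree of $T$. In Line 1 only $\PSL_4(q)$ and $\Sp_6(2)$ have such degrees, and these are at least $\ell$. Comparing degrees with orbit lengths in the other lines leaves
\[(T,\ell,r)=(A_9,16,9),\quad(A_6,25,6),\quad(A_7,49,15).\]
Let $S_1=S\cap H_1$. In the last two cases $S=2.T$, and $S_1=\SL_2(p)$ acts naturally on $M_1$ and $V/M_1$. So its elements of order $3$ have Brauer character value $-2$. For $A_7$ these elements have cycle type $3^2$ and character value $1$ \cite{ABC}, a contradiction. For $A_6$ the condition selects one of the two classes of subgroups of index $6$.

In each of the first two cases, $S$ is unique up to conjugacy in $\GL(V)$ \cite{ABC}: there are two possible modules, interchanged by an outer automorphism. (The deleted permutation module of $A_9$ has too many orbits.) By Theorem~\ref{hering} the normaliser of $S$ is intransitive on $V^\#$, so it has the same orbits as $H$. Thus $S$ determines $\Omega$ and the class of $S_1$. Now $S_1$ is irreducible on $M_1$ and transitive on $\calM\setminus\{M_1\}$. A second $S_1$-invariant subspace of size $\ell$ in $\Omega\cup\{0\}$ would therefore meet $M_1$ trivially and the other $M_i$ equally. Then $r-1$ would divide $\ell-1$, which is false. So $S$ determines $\calM$, and $\calD$ is as in Example~\ref{klein} or~\ref{hex}.
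\qed

This completes the proof of Proposition~\ref{prim}.

\section{Imprimitive point action}

Throughout this section Hypothesis~\ref{hyp} holds and $H$ is reducible. By Lemma~\ref{param}, $U=V\setminus\Omega$ is a subspace of size $p^n$, and $r=|V/U|=p^m$ for some $m\geq n$.

\begin{proposition}\label{imprim}
The design $\calD$ belongs to family (iii) or (iv), or is as in Line $11$ of Table~$\ref{spor}$.
\end{proposition}

If $n=1$, then $\calM$ consists of all $p^m$ complements to $U$, and we have family (iii) with $Z=\F_p$. So assume that $n\geq2$.

\subsection{Reduction to bilinear maps}

\begin{lemma}
We have $\calD\cong\calD(\beta)$ for some $\beta$ with a full group $L$ of autotopisms.
\end{lemma}
\proof
Let $Y$ be the subgroup of $H$ acting trivially on $U$ and on $V/U$. Suppose that $Y=1$. Then every chief factor of $H$, and in particular the socle of $H^\calM$, is isomorphic to a chief factor of one of the transitive linear groups $H^U$ and $H^{V/U}$. As $r=p^m>p$, Lemma~\ref{factors} gives $r=8$, with socle $\SL_3(2)$. If $n=3$, then $H$ preserves the Desarguesian spread $\calM\cup\{U\}$, but $\GaL_2(8)$ does not involve $\SL_3(2)$. If $n=2$, then $H=H^U\times\SL_3(2)$. The fixed space of the normal subgroup of order $3$ is then an invariant complement to $U$, against transitivity on $V\setminus U$.

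So $Y\neq1$. This normal subgroup is semiregular on the complements to $U$, and hence is regular on $\calM$. Put $X=M_1$ and $\beta(x,y)=x^y-x$. Then $\beta$ is bilinear and $\calM=\{M_y\mid y\in Y\}$. Since distinct members of $\calM$ span $V$, $\beta(\cdot,y)$ is onto for each non-trivial $y$. This is the non-degeneracy condition. Finally $L=H_1$, acting on $Y$ by conjugation, is transitive on $Y^\#$ by $2$-transitivity. It is transitive on $U^\#$ and $X^\#$ because $H=YL$.
\qed

Let $Z=U^*$. The group $L$ preserves $f(x,y,z)=z(\beta(x,y))$ and is transitive on $Z^\#$. Let $K_X,K_Y,K_Z$ be its kernels on $X,Y,Z$. Any two of these meet trivially.

Each $z\in Z^\#$ defines an isomorphism $X\to Y^*$. Use one of them to identify $Y^*$ with $X$, so that $1\in Z\leq\End(X)$, and let $\calA$ be the algebra generated by $Z$. An element of $L$ acts on $Z$ by
\begin{equation}\label{act}
z\mapsto AzB=(AB)(B^{-1}zB),
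\end{equation}
where $B^{-1}$ is its action on $X$, and $AB\in Z^\#$. Hence $L^X$ normalises $\calA$, and $K_Z$ centralises it. By transitivity, every vector of $X$ lies in a simple $\calA$-submodule. So $X$ is a sum of isomorphic simple modules, and $\calA$ is a simple algebra.

\begin{lemma}
If $\calA$ is commutative, then $\calD$ belongs to family (iii).
\end{lemma}
\proof
The algebra $\calA$ is a field, so it lies in a subfield $F$ of $\End(X)$ of order $p^m$. We may identify $X$ and $Y$ with $F$ so that $f=\Tr(xyz)$. By \eqref{act}, $L$ acts on $Z$ by restrictions of elements of $\GaL_1(F)$.
\qed

From now on $\calA$ is not commutative. Then $n\geq3$, and no element of $K_Z$ is irreducible on $X$.

\begin{lemma}
If $n<m$, then $\calD$ is as in Line $11$ of Table $\ref{spor}$.
\end{lemma}
\proof
A primitive prime divisor of $p^m-1$ would divide $|L|$ but not $|L^Z|$, and would give an irreducible element of $K_Z$. So $p^m=64$. A simple $\calA$-submodule of $X$ has dimension at least $n$ and dividing $6$. If this dimension were $3$, then $Z$ would be a spread set of order $8$ containing $1$, and hence a field. So $\calA$ is irreducible, and its centraliser is a proper subfield of $\F_{64}$. Thus $|K_Z|\in\{1,3,7\}$.

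By Theorem~\ref{hering}, transitive subgroups of $\GL_6(2)$ and of $\GL_n(2)$, $n\leq5$, have no non-abelian composition factor in common. So $L^X$ and $L^Y$ lie in $\GaL_1(64)$, and $L$ is a soluble $\{2,3,7\}$-group. Hence $n=3$ and $|L^Z|$ divides $21$. As $63$ divides $|L|$, we get $|K_Z|=3$ and $|L|=63$. So $L$ is regular on $X^\#$ and $Y^\#$. Its normal subgroup $\langle g\rangle$ of order $7$ acts by scalars on $X=Y=\F_{64}$, and so does $K_Z$, which centralises $g$.

Replacing the coordinate $y$ by $y^2$ if necessary, let $K_Z$ be generated by $(\omega,\omega^{-1})$. The bilinear forms in $Z$ then have the shape $\Tr(c_0xy+c_1xy^4+c_2xy^{16})$. Let $g$ act as $(b^t,b)$. Substitution multiplies $c_0,c_1,c_2$ by $b^{t+1},b^{t+4},b^{t+2}$. Since $g$ is irreducible on $Z$, the multipliers of those coefficients that occur have order $7$ and are Galois conjugate. At least two coefficients occur, as $\calA$ is not commutative. This forces $t\in\{1,2,4\}$ modulo $7$. Replacing $y$ by $y^4$ or $y^{16}$ if necessary, we may take $t=1$, and then $c_0=0$. Therefore
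\[Z=\{\Tr(z(cxy^4+dx^4y))\mid z\in\F_8\}\]
for some $c,d\neq0$. The form with $z=1$ is degenerate if $y^{15}=d/c^4$ has a solution, so $d/c$ is not a cube. Rescaling $x$ and $y$ multiplies $(c,d)$ by a pair $(uw^4,u^4w)$, and these are all the pairs whose ratio is a cube. Squaring all coordinates interchanges the two classes of non-cubes. So we may take $(c,d)=(1,\gamma)$, as in Example~\ref{bilex}(c).
\qed

\subsection{The case $n=m$}

Now $\beta$ is a presemifield multiplication which is not isotopic to a field. This condition on $f$ is symmetric in $X,Y,Z$. The algebra $\calA$ is irreducible, so its centraliser is a field. Hence each of $K_X,K_Y,K_Z$ is a cyclic group of order dividing $p^j-1$ for some proper divisor $j$ of $m$. Also $p^m\neq16$, since $15$ divides neither $18$ nor $108$.

\begin{lemma}\label{onedim}
Each of $L^X,L^Y,L^Z$ lies in $\GaL_1(p^m)$.
\end{lemma}
\proof
Suppose first that $p^m=81$ and that $L^X$, say, has a normal subgroup $2^{1+4}_-$. Let $g\in L$ have order $5$, and put $R=[O_2(L),g]$, so that $R=[R,g]\neq1$. The three kernels are cyclic $2$-groups centralised by $g$, so none contains $R$. By Theorem~\ref{hering}, $R$ induces $2^{1+4}_-$ on each of the three spaces, and $C=C_R(g)$ is the preimage of $\{\pm1\}$ in each action. As $C$ fixes $f$, it acts trivially on $X\otimes Y\otimes Z$. The Frobenius group $R\langle g\rangle/C$ of order $80$ acts on this space. Its Brauer character is $64$ on the identity, $0$ on involutions, and $(-1)^3$ on the $64$ elements of order $5$. These values sum to zero, so there is no non-zero invariant form, a contradiction.

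If the lemma fails in any other way, then by Theorem~\ref{hering} the group $L$ is insoluble. The last term $S$ of its derived series centralises the cyclic kernels. So $S$ is quasisimple, and induces on each space one of the quasisimple groups of that theorem.

Let $g\in L$ have order $p$. Choose $y,y'\in Y^\#$ with $y^g=y$ and $y'^g\neq y'$. Then $\beta(C_X(g),y)$ lies in $C_U(g)$, while $\beta(C_X(g),y')$ meets $C_U(g)$ trivially. So $\dim C_X(g)\leq m/2$, and similarly for $Y$ and $Z$. Transvections, and long root elements of $G_2(q)'$, now exclude $a\geq3$ in Theorem~\ref{hering}(ii). Hence $S$ induces $\SL_2(q)$, $\SL_2(5)$ or $\SL_2(13)$ on each space.

If $p$ is odd, the unique central involution of $S$ acts as $-1$ on all three spaces, so $f=-f$. If $p=2$, then $S=\SL_2(q)$ with $q\geq8$. Over $\F_q$ each space becomes a sum of Frobenius twists $W_i$ of the natural module, which are self-dual. For $i\neq j$ the module $W_i\otimes W_j$ is irreducible, by Steinberg's tensor product theorem. The only non-trivial composition factor of $W_i\otimes W_i$ is $W_{i+1}\not\cong W_i$. So no $W_i\otimes W_j\otimes W_h$ has a non-zero invariant functional. In both cases $f=0$, a contradiction.
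\qed

We need an arithmetical property of one-dimensional groups.

\begin{lemma}\label{six}
Let $F=\F_{p^m}$ with $m\geq3$ and $p^m\neq64$, and let $\Lambda\leq\GaL_1(F)$ be transitive on $F^*$. Let $A,B$ be multisets of three residues modulo $m$ having the same sum. If $|\Lambda\cap F^*|$ divides $\Delta=\sum_{i\in A}p^i-\sum_{i\in B}p^i$, then $A=B$.
\end{lemma}
\proof
Let $e$ be the additive order of $\Delta$ modulo $p^m-1$. If $e=1$, the two sums have the same base $p$ digits after cyclic carrying. The only possible carries are $\{a,a,a\}\to\{a+1\}$ for $p=3$, and, for $p=2$, $\{a,a,a+1\}\to\{a+2\}$ and $\{a,a,b\}\to\{a+1,b\}$ with $b\neq a+1$. So if $A\neq B$, they are $\{a,a,b\}$ and $\{b-1,b-1,a+1\}$ with $b\neq a+1$, and their sums differ. It remains to exclude $e>1$.

Let $x\mapsto x^{p^g}$, with $g\mid m$, generate the group of field automorphisms involved in $\Lambda$. The group $\Lambda\cap F^*$ consists of $e$th powers. So some map $t\mapsto p^gt+\alpha$, of order dividing $m/g$, is an $e$-cycle on $F^*/(F^*)^e\cong{\mathbb Z}/e{\mathbb Z}$. It follows that $ge$ divides $m$, and that each prime divisor of $e$ divides $p^g-1$. Moreover, if $4\mid e$ then $4\mid p^g-1$.

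For $u$ modulo $m$, let $d_u$ be the multiplicity of $u$ in $A$ minus its multiplicity in $B$. Then $\sum d_u=0$ and $\sum ud_u\equiv0\pmod m$. Put
\[\epsilon_u=\frac e{p^m-1}\sum_{t=1}^m d_{u-t}\,p^{m-t}.\]
The sum here is congruent to $p^{-u}\Delta$ modulo $p^m-1$. So $\epsilon_u$ is an integer prime to $e$, and in particular is non-zero. We have
\[e\,d_u=p\epsilon_{u+1}-\epsilon_u,\]
whence $\epsilon_u\equiv p\epsilon_{u+1}\pmod e$ and $\sum\epsilon_u=0$. Let $w=\sum|\epsilon_u|$, and let $\rho\geq1$ be the number of maximal runs of positive terms in the cyclic sequence $(\epsilon_u)$. Sum the last displayed equation over all $u$ with $\epsilon_{u+1}>0$. The left side is at most $3e$, and the right side is at least $(p-1)w/2+2\rho$. Thus
\begin{equation}\label{ineq}
(p-1)w+4\rho\leq6e.
\end{equation}
As $w\geq m\geq ge$, we get $p\leq5$.

\emph{Case $p=5$.} Here $g=1$ and $m=e$ is a power of $2$, so $4\mid e$. The $\epsilon_u$ are odd and congruent modulo $4$, so all those of one sign have absolute value at least $3$. Hence $m\leq w/2+w/6$, against \eqref{ineq}.

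\emph{Case $p=3$.} Here $g\leq2$, $e$ is a power of $2$, and $m\leq2e$. If $m=e$, then $g=1$ and $m=2$, so in fact $m=2e$. If $4\mid e$, then adjacent terms of equal sign have sum at least $4$ in absolute value. Summing over adjacent pairs gives $w\geq2m-2\rho$, against \eqref{ineq}. If $e=2$, then \eqref{ineq} forces $(\epsilon_u)=(1,1,-1,-1)$ up to rotation. Then $(d_u)=(1,-2,-1,2)$ and $\sum ud_u\equiv2\pmod4$, a contradiction.

\emph{Case $p=2$, $3\nmid e$.} Here $g\geq3$. If $e=5$, then $g\geq4$ and no two adjacent terms have absolute value $1$, so $w\geq3m/2\geq6e$. If $e\geq7$, then $|\epsilon_{u+2}|=1$ implies $|\epsilon_u|\geq3$, so $w\geq2m\geq6e$. Both contradict \eqref{ineq}.

\emph{Case $p=2$, $3\mid e$.} Here $g$ is even. Adjacent terms of equal sign have sum at least $3$ in absolute value, so $w\geq3m/2-\rho$, and \eqref{ineq} gives $m<4e$. Hence $g=2$, $m=2e$, and $e$ is a power of $3$, with $e\geq9$ since $m\neq6$. As $2$ is a primitive root modulo $e$, each unit modulo $e$ occurs three times among the $\epsilon_u$. For $e\geq27$ this gives $w>3m=6e$, so $e=9$. The residues of least absolute value then form three copies of $(4,2,1,-4,-2,-1)$, with total absolute value $42$. Changing the signs of all three terms in one run would add at least $1+5+7$ to this total, whereas $w\leq50$. So $\rho\geq3$. Now \eqref{ineq} gives $w=42$, and $(\epsilon_u)$ is this very sequence. Then $(d_u)$ consists of three copies of $(0,0,-1,0,0,1)$, and $\sum ud_u\equiv9\pmod{18}$. This is the final contradiction.
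\qed

\begin{lemma}
If $n=m$, then $\calD$ belongs to family (iv).
\end{lemma}
\proof
By Lemma~\ref{onedim} we may identify $X,Y,U$ with $F=\F_{p^m}$ so that $L$ acts semilinearly on each. There is a unique expression
\[\beta(x,y)=\sum_{(i,j)\in I}c_{ij}\,x^{p^i}y^{p^j},\qquad I\subseteq({\mathbb Z}/m{\mathbb Z})^2,\quad c_{ij}\in F^*.\]
If a scalar triple $(a,b,d)$ is an autotopism, then $a^{p^i}b^{p^j}=d$ for all $(i,j)\in I$.

Suppose that $p^m=64$, and let $P$ be a Sylow $3$-subgroup of $L$. Its orbits on $X^\#$ have lengths divisible by $9$, so it permutes the three cosets of the cubes cyclically. The same holds for $Y$ and $U$. A $3$-group is not a union of three proper subgroups, so some $h\in P$ moves the cosets in all three spaces. On each space $h$ has the form $x\mapsto ax^{4^t}$ with $a$ a non-cube, and so $h^3$ is a scalar of order $3$. After squaring coordinates where necessary, $h^3=(\omega,\omega,\omega)$. Then $i$ and $j$ are even for all $(i,j)\in I$, so $\beta$ is $\F_4$-bilinear. The result follows from \cite{Men}.

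Now let $p^m\neq64$, and let $s$ be a primitive prime divisor of $p^m-1$. Since $s>m$, the $s$-elements of $L$ are scalar triples. Since $s$ does not divide the order of any kernel, $L$ has a normal subgroup generated by a triple of scalars each of order $s$. This has two consequences. First, each element of $L$ involves the same field automorphism on $X$, $Y$ and $U$. Second, two distinct members $(i,j)$ of $I$ differ in each of $i$, $j$ and $i-j$.

Applying field automorphisms to $x$ and $y$, we may assume that $(0,0)\in I$. Suppose that $I$ has two further members $(i,j)$ and $(i',j')$. Each $a\in L^X\cap F^*$ belongs to a scalar triple $(a,b,d)\in L$, and $a^{p^i-1}b^{p^j-1}=a^{p^{i'}-1}b^{p^{j'}-1}=1$. Eliminating $b$ gives $a^\Delta=1$, where
\[\Delta=(p^{i+j'}+p^{i'}+p^j)-(p^{i'+j}+p^i+p^{j'}).\]
By Lemma~\ref{six}, $i'$ equals one of $i'+j$, $i$ and $j'$. Each of these contradicts the second consequence above. So $|I|\leq2$. As $\beta$ is not isotopic to a field, we may rescale so that $\beta(x,y)=xy-cx^\sigma y^\tau$, where $c\neq0$ and $1,\sigma,\tau$ are distinct automorphisms. Let $\F_q$ be the fixed field of $\langle\sigma,\tau\rangle$. The products $x^{1-\sigma}y^{1-\tau}$ are exactly the elements of norm $1$ over $\F_q$, so $c$ does not have norm $1$.

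Let $\F_{q^t}$ be the fixed field of $\tau$, and let $\nu$ be the norm from $F$ to $\F_{q^t}$. If $(x,y,u)\mapsto(ax^\theta,by^\theta,du^\theta)$ lies in $L$, then comparing coefficients gives $a^{\sigma-1}b^{\tau-1}=c^{\theta-1}$. So the function $\xi(x)=\nu(cx^{\sigma-1})$ on $F^*$ satisfies $\xi(ax^\theta)=\xi(x)^\theta$. By transitivity on $X^\#$, its $(q^t-1)/(q-1)$ values are Galois conjugate over $\F_p$. Hence $(q^t-1)/(q-1)\leq t\log_pq$. Since $q\geq2\log_pq$, this forces $t=1$. Permuting the roles of $X,Y,Z$ in $f=\Tr(xyz-cx^\sigma y^\tau z)$ shows in the same way that $\sigma$ and $\sigma\tau^{-1}$ have fixed field $\F_q$.
\qed

This completes the proof of Proposition~\ref{imprim}.

\medskip\noindent{\it Proof of Theorem $\ref{main}$.}
Parts (a) and (b) are equivalent by \cite[Theorem 1.4]{DGLP}. Part (c) implies (b) by Section~\ref{sec:ex} and \cite[Theorem 1.7]{DGLP}. Suppose that (b) holds. By Theorem~\ref{regular}, $\calD\cong\calD(V,\calM)$ with an admissible group $H$. If $H$ is transitive on $V^\#$, then $\calD$ is in family (i), as noted before Hypothesis~\ref{hyp}. Otherwise (c) follows from Propositions~\ref{prim} and~\ref{imprim}.
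\qed

\end{document}
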